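# NMSSM Higgs Cascades Have a Floor: Mass Inequalities & Guaranteed Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Searches for Higgs cascade decays can exclude a region of the Next-to-Minimal Supersymmetric Standard Model (NMSSM) only if the rates there are bounded from below. Existing studies give the fraction of scanned points within reach of the LHC, or the largest allowed rates. We derive lower bounds on the rates, without assuming exact alignment or small mixing angles. We consider $0.6\le\lambda\le0.7$, $|\kappa|\le\lambda/2$ and $M_A\ge600$ GeV, and allow the singlet alignment condition to be violated by 20%. At every such point, the heavy pseudoscalar decays into a $Z$ boson and a lighter scalar with a branching ratio of at least 1.2%, 3.6%, 5.8% and 7.4% for $\tan\beta=2,3,4,5$. These bounds hold at tree level with the leading stop correction, and are optimal to within a factor of two. For heavy doublets we also bound the sum of the cascade modes and find all parameters for which it can vanish. The resulting sensitivity targets depend only on $m_A$ and $\tan\beta$ and apply to the entire region.

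## 1 Introduction

The 125 GeV Higgs boson $h_{125}$ [1] behaves much like that of the Standard Model (SM). The NMSSM [2] accommodates both its mass and its couplings for $\lambda\approx0.65$ and low $\tan\beta$, near the alignment limit [3]. There, the heavy doublet-like Higgs bosons can decay into a singlet-like state together with a $Z$ or an $h_{125}$. Such *Higgs cascades* have been studied in Refs. [3–7], among others.

The closest work to ours is that of Baum, Shah and Freese [4]. They described the aligned Higgs sector with four parameters and combined cascade searches with conventional ones. About 50% of their scanned points with heavy Higgs bosons below 1 TeV were within reach of 3000 fb$^{-1}$. This rose to about 90% for an optimistic sensitivity, which they proposed as a target. These fractions depend on the sampling measure, and they do not determine what sensitivity would cover the remaining points.

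Later work has mapped the largest allowed cascade cross sections [8, 9], and CMS now excludes such maximal values at a few mass points [10]. The older no-lose studies [11] addressed the discovery of at least one Higgs boson, a role now filled by $h_{125}$. We know of no analytic lower bound on the cascade rates.

In this paper we derive such bounds. The $\mathbb Z_3$ symmetry limits the singlet masses from above. Suppressing the mixing of the singlet with the SM-like doublet forces it to mix with the other doublet. Both tendencies were noted in Refs. [3, 4]. We turn them into inequalities for the mass eigenstates and combine these with upper bounds on all competing two-body widths. The result is a minimal rate for a *single* topology, $gg\to A\to Z+\text{scalar}$, which holds at every point of the region defined in Eq. (2.7).

This region is smaller than the one scanned in Ref. [4], and our rates are inclusive in the decays of the daughter scalar. We establish a sensitivity that suffices for complete coverage. We do not show that the LHC will attain it in every final state. No scan or simulation is used.

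The paper is structured as follows. Section 2 sets up the parameter space and derives the mass inequalities. Section 3 bounds the decay widths. Section 4 presents the minimal rates, the blind spots and the LHC targets, and we conclude in section 5. Appendices A–C contain the trilinear couplings, the extremization and a comparison with published benchmark points.

## 2 NMSSM Parameter Space

We consider the CP-conserving NMSSM with $W\supset\lambda\widehat S\widehat H_u\cdot\widehat H_d+\kappa\widehat S^3/3$. The neutral scalar potential is

$$
\begin{aligned}
V={}&(m_{H_u}^2+\lambda^2|S|^2)|H_u^0|^2+(m_{H_d}^2+\lambda^2|S|^2)|H_d^0|^2+m_S^2|S|^2+|\kappa S^2-\lambda H_u^0H_d^0|^2\\
&+\frac{m_Z^2}{4v^2}\left(|H_u^0|^2-|H_d^0|^2\right)^2+\left(\frac{\kappa A_\kappa}{3}S^3-\lambda A_\lambda SH_u^0H_d^0+{\rm h.c.}\right)+\frac{\Delta}{4v^2}|H_u^0|^4 ,
\end{aligned}\tag{2.1}
$$

where $v=174$ GeV and $\Delta$ is the leading stop correction. All results refer to this potential and to tree-level two-body widths. Sfermions and gauginos are decoupled unless stated otherwise. We take $\mu=\lambda\langle S\rangle>0$ without loss of generality.

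We abbreviate $s=\sin2\beta$, $c=\cos2\beta$, $t=\tan\beta$, $s_\beta=\sin\beta$, $c_\beta=\cos\beta$ and $L=\lambda v$. With $M_A^2=2\mu(A_\lambda+\kappa\mu/\lambda)/s$, define

$$
x=\frac{\kappa s}{2\lambda},\qquad y=\frac{M_A^2s^2}{4\mu^2},\qquad \rho=x+y,\qquad \ell=\frac{L}{M_A},\qquad z=\frac{m_Z}{M_A},\tag{2.2}
$$

$$
p=\frac{\rho}{\sqrt y},\qquad q=\frac{\rho-4x}{\sqrt y},\qquad \zeta=\frac{2x}{\sqrt y}.\tag{2.3}
$$

The singlino mass parameter is $2\kappa\mu/\lambda=\zeta M_A$. In the Higgs bases $\{H^{\rm SM},H^{\rm NSM},H^{\rm S}\}$ and $\{A^{\rm NSM},A^{\rm S}\}$, the mass matrix elements we need are [3, 4]

$$
\begin{aligned}
\mathcal M^2_{S,12}&=(L^2-m_Z^2)sc+\Delta s_\beta^3c_\beta, & \mathcal M^2_{S,13}&=2L\mu(1-\rho),\\
\mathcal M^2_{S,22}&=M_A^2+\delta, & \mathcal M^2_{S,23}&=-LM_A\,cp,\\
\mathcal M^2_{S,33}&=L^2(y-x)+\kappa\mu A_\kappa/\lambda+\zeta^2M_A^2,
\end{aligned}\tag{2.4}
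$$

$$
\mathcal M^2_{P,11}=M_A^2,\qquad \mathcal M^2_{P,12}=LM_A\,q,\qquad \mathcal M^2_{P,22}=L^2(y+3x)-3\kappa\mu A_\kappa/\lambda ,\tag{2.5}
$$

with $\delta=(m_Z^2-L^2+\Delta/4)s^2$. The charged Higgs mass is given by $m_{H^\pm}^2=M_A^2+m_W^2-L^2$.

We follow the notation of Ref. [4]. The CP-even eigenstates are $h_{125}$, $h$ and $H$, with $m_h<m_H$ and components $S_i^{\rm SM},S_i^{\rm NSM},S_i^{\rm S}$. The CP-odd eigenstates are $a$ and $A=\cos\theta\,A^{\rm NSM}+\sin\theta\,A^{\rm S}$, with $m_a<m_A$. All squared masses are assumed non-negative.

### 2.1 Alignment

Exact alignment means $\mathcal M^2_{S,12}=0$ and $\rho=1$. We impose neither condition. The third row of the eigenvalue equation relates $\rho$ to the composition of $h_{125}$:

$$
(1-\rho)S^{\rm SM}_{h_{125}}=\frac{\rho c}{s}S^{\rm NSM}_{h_{125}}-\frac{\mathcal M^2_{S,33}-m_{h_{125}}^2}{2L\mu}S^{\rm S}_{h_{125}} .\tag{2.6}
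$$

For example, take $\lambda=0.65$, $\mu=300$ GeV, $\mathcal M^2_{S,33}=(250\ {\rm GeV})^2$ and $S^{\rm NSM}_{h_{125}}=0$. Then $|1-\rho|=0.2$ corresponds to a singlet fraction of 8%.

We evaluate our bounds on the region

$$
\mathcal R:\quad
\begin{aligned}
&0.6\le\lambda\le0.7,\qquad |\kappa|\le\lambda/2,\qquad 2\le\tan\beta\le5,\qquad M_A\ge600\ {\rm GeV},\\
&|1-\rho|\le0.2,\qquad (S^{\rm S}_{h_{125}})^2\le0.1,\qquad |\delta|\le m_Z^2 ,
\end{aligned}\tag{2.7}
$$

with $A_\kappa$ arbitrary. The range of $\kappa$ is the one suggested by perturbativity [3, 4]. The bound on $M_A$ follows from $m_{H^\pm}\ge600$ GeV, which Ref. [9] adopts because of $b\to s\gamma$. The condition on $\delta$ is mild: it admits any stop contribution $\Delta s_\beta^4$ to the squared Higgs mass between zero and $4m_Z^2$.

### 2.2 Mass Correlations

Eliminating $A_\kappa$ from Eqs. (2.4) and (2.5) gives

$$
3\mathcal M^2_{S,33}+\mathcal M^2_{P,22}=3\zeta^2M_A^2+4L^2y .\tag{2.8}
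$$

Approximate versions of this sum rule for the physical masses are known [3, 12, 13]. We need a version that remains valid for large mixing.

The characteristic equation for $m_a^2$ reads $(M_A^2-m_a^2)(\mathcal M^2_{P,22}-m_a^2)=L^2M_A^2q^2$. Both factors are non-negative, and the first is at most $M_A^2$. Hence $\mathcal M^2_{P,22}\ge m_a^2+L^2q^2$.

In the CP-even sector, $m_H>m_h$ gives

$$
\mathcal M^2_{S,33}=\sum_im_i^2(S_i^{\rm S})^2\ge m_h^2\left[1-(S^{\rm S}_{h_{125}})^2\right].
$$

We insert both inequalities in Eq. (2.8) and use $4y-q^2=3(p^2-\zeta^2)$. This yields

$$
\left[1-(S^{\rm S}_{h_{125}})^2\right]m_h^2+\frac{m_a^2}{3}\le RM_A^2,\qquad R\equiv(1-\ell^2)\zeta^2+\ell^2p^2 .\tag{2.9}
$$

Eq. (2.9) holds throughout parameter space.

It can be sharpened in exact alignment. There, $\mathcal M^2_{S,12}=0$ gives $\delta=(m_Z^2-L^2)(1+c)\le0$. The characteristic equation for $m_h^2$ then implies $\mathcal M^2_{S,33}\ge m_h^2+L^2c^2p^2$. Since $sp=2\mu/M_A$ for $\rho=1$,

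$$
m_h^2+\frac{m_a^2}{3}\le4\mu^2\left[\frac{\kappa^2}{\lambda^2}+\ell^2\left(1-\frac{\kappa^2}{\lambda^2}\right)\right].\tag{2.10}
$$

Aligned points of $\mathcal R$ have $\mu^2\le M_A^2/5$ and $\ell\le0.203$, so that $m_h<0.475\,M_A$. For these points, this proves the approximate rule $m_h\lesssim M_A/2$ of Refs. [3, 4].

The sum rule also limits the CP-odd mixing. Because $\mathcal M^2_{S,33}\ge0$, we have $M_A^2-\mathcal M^2_{P,22}\ge NM_A^2$, where $N\equiv1-3\zeta^2-4\ell^2y$. Whenever $N>0$, the state $A$ is therefore doublet-like, $\cos2\theta>0$, and

$$
|\tan2\theta|\le\frac{2\ell|q|}{N}.\tag{2.11}
$$

## 3 Higgs Decays

We write each partial width of $A$ as

$$
\Gamma=\frac{m_A\cos^2\theta}{32\pi}\,\gamma ,\tag{3.1}
$$

and define $\Pi(r_1,r_2)=(1-r_1-r_2)^2-4r_1r_2$. The width formulae we start from are standard, see e.g. Ref. [7].

### 3.1 Cascade Decays

Let $\phi$ run over the two light scalars $h$ and $h_{125}$. The latter contributes only through misalignment. Summing over both,

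$$
\gamma_Z\equiv\sum_\phi\gamma(A\to Z\phi)=\frac{m_A^2}{v^2}\sum_\phi\omega_\phi\,\Pi^{3/2}\!\left(\frac{m_\phi^2}{m_A^2},\frac{m_Z^2}{m_A^2}\right),\qquad \omega_i\equiv(S_i^{\rm NSM})^2 .\tag{3.2}
$$

We can bound this sum without diagonalizing the $3\times3$ mass matrix, using the moment argument familiar from Cantelli's inequality. Let $d_i=\mathcal M^2_{S,22}-m_i^2$. Summing over all three eigenstates,

$$
\sum_i\omega_i=1,\qquad\sum_i\omega_id_i=0,\qquad\sum_i\omega_id_i^2=(\mathcal M^2_{S,12})^2+(\mathcal M^2_{S,23})^2 .\tag{3.3}
$$

The second relation and the Cauchy–Schwarz inequality give $(\omega_Hd_H)^2\le(1-\omega_H)\sum_\phi\omega_\phi d_\phi^2$. Multiplying the third relation by $\omega_H$, we then find $\omega_H(\mathcal M^2_{S,23})^2\le\sum_\phi\omega_\phi d_\phi^2$. Equivalently,

$$
\sum_\phi\omega_\phi\left[d_\phi^2+(\mathcal M^2_{S,23})^2\right]\ge(\mathcal M^2_{S,23})^2 .\tag{3.4}
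$$

Note that no value of $\mathcal M^2_{S,12}$ can weaken this inequality.

Now choose $\bar r$ such that $m_\phi^2\le\bar rM_A^2$ for both light states. Suppose that $\sqrt{\bar r}+z<1$ and $|\delta|\le m_Z^2$, and set $E_\phi=1+z^2-m_\phi^2/M_A^2$. Then $|d_\phi|\le E_\phi M_A^2$.

The phase space factor in Eq. (3.2) increases with $m_A$, and $m_A\ge M_A$. It is therefore at least $(E_\phi^2-4z^2)^{3/2}$. The ratio $(E_\phi^2-4z^2)^{3/2}/(E_\phi^2+\ell^2c^2p^2)$ increases with $E_\phi$. Eq. (3.4) thus implies

$$
\gamma_Z\ge\lambda^2c^2p^2K,\qquad K\equiv\frac{(E^2-4z^2)^{3/2}}{E^2+\ell^2c^2p^2},\qquad E\equiv1+z^2-\bar r .\tag{3.5}
$$

Eq. (2.9) supplies a value of $\bar r$ that does not depend on $A_\kappa$.

### 3.2 Competing Decays

For decays into SM fermions we drop the phase space suppression. With $m_t\le173$ GeV and a running mass $m_b\le3$ GeV, their sum is at most

$$
\gamma_f\equiv6/t^2+0.002\,t^2 .\tag{3.6}
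$$

Next, write the singlino and the neutral and charged Higgsinos as Weyl spinors. Their mass matrix is real and symmetric, so an orthogonal matrix diagonalizes it, with signed eigenvalues $m_i$. The Yukawa matrix of $A$ is $iY$, with $Y$ real and symmetric. Summing over open channels,

$$
\Gamma_\chi=\frac{m_A}{16\pi}\sum_{ij}Y_{ij}^2\left[1-\frac{(m_i-m_j)^2}{m_A^2}\right]\Pi^{1/2}\!\left(\frac{m_i^2}{m_A^2},\frac{m_j^2}{m_A^2}\right)\le\frac{m_A}{16\pi}{\rm Tr}\,Y^2 .
$$

The trace is basis independent. The superpotential gives ${\rm Tr}\,Y^2=\lambda^2\cos^2\theta+2(\lambda^2+\kappa^2)\sin^2\theta$, so

$$
\gamma_\chi\le2\lambda^2+4(\lambda^2+\kappa^2)\tan^2\theta .\tag{3.7}
$$

Binos and winos of arbitrary real mass add at most $3g_2^2+g_1^2\approx1.4$ to this bound.

For $A\to h_ia$, define two vectors with components $j\in\{{\rm SM,NSM,S}\}$:

$$
G_j=\sqrt2v\,g_{H^jA^{\rm NSM}A^{\rm S}},\qquad D_j=\sqrt2v\left(g_{H^jA^{\rm S}A^{\rm S}}-g_{H^jA^{\rm NSM}A^{\rm NSM}}\right).
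$$

We sum over all three CP-even states and drop the phase space factors. The CP-even mixing matrix then cancels by orthogonality, leaving

$$
\gamma_a\le\frac{|\cos2\theta\,\mathbf G+\sin\theta\cos\theta\,\mathbf D|^2}{v^2m_A^2\cos^2\theta}\le\frac{|\mathbf G|^2+|\mathbf D|^2/2}{v^2M_A^2}.\tag{3.8}
$$

The second step uses the Cauchy–Schwarz inequality and $\cos^22\theta/\cos^2\theta+2\sin^2\theta\le1$, which holds for $\cos2\theta\ge0$. In $\mathcal R$, the couplings of Appendix A give

$$
\gamma_a\le\lambda^2\left(q^2+5\ell^2+2p^2w^2\right),\qquad w\equiv\frac{s(1+\rho)}{2\rho}+\frac{2\ell^2y}{s}.\tag{3.9}
$$

The only other two-body channels are $A\to ZH$ and $A\to W^\pm H^\mp$. Appendix B shows that both are closed in $\mathcal R$, and that $N>0$ there. Combining Eqs. (3.5)–(3.9), we arrive at our central result:

$$
{\rm BR}(A\to Z\phi)\ge\frac{c^2K}{c^2K+X},\qquad
X\equiv\frac{\gamma_f/\lambda^2+2+5\tan^2\theta+5\ell^2}{p^2}+\frac{q^2}{p^2}+2w^2 .\tag{3.10}
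$$

Eqs. (3.5)–(3.8) also apply outside $\mathcal R$, wherever their stated conditions hold.

### 3.3 Heavy Doublets

The widths simplify for $M_A\gg v$ at fixed $\mu/M_A$ and $A_\kappa/M_A$. In this limit we let $h$ and $a$ denote the singlet-like states, whatever their masses. We write $r_h=m_h^2/M_A^2$ and $r_a=m_a^2/M_A^2$, both assumed different from one. Eq. (2.8) becomes

$$
3r_h+r_a=3\zeta^2 .\tag{3.11}
$$

Up to signs, the mixing angles of the singlets with the heavy doublet are $\ell cp/(1-r_h)$ and $\ell q/(1-r_a)$. The trilinear couplings to $H^{\rm SM}$ are $\mathcal M^2_{S,23}/(\sqrt2v)$ and $\mathcal M^2_{P,12}/(\sqrt2v)$ [3, 7]. With $(u)_+=\max(u,0)$, it follows that

$$
\begin{aligned}
\gamma(A\to Zh)=\gamma(H\to h_{125}h)&=\lambda^2c^2p^2(1-r_h)_+,\\
\gamma(H\to Za)=\gamma(A\to h_{125}a)&=\lambda^2q^2(1-r_a)_+ .
\end{aligned}\tag{3.12}
$$

The pairwise equalities express the Goldstone equivalence theorem [14]. If $h$ stays light enough to mix with $h_{125}$, they refer to sums over both states. All other bosonic widths are suppressed by $v^2/M_A^2$.

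The neutral Higgsinos have masses $\pm\mu$, and their squared couplings to $A$ and the singlino are $\lambda^2(1\mp s)/4$. For $H$, the weights are interchanged and $m_i-m_j$ is replaced by $m_i+m_j$ in the width. With $\hat\mu=\mu/M_A$, both parents therefore have

$$
\gamma_\chi=2\lambda^2F,\qquad F=\left(1-\hat\mu^2-\zeta^2-2s\hat\mu\zeta\right)\Pi^{1/2}(\hat\mu^2,\zeta^2)\le1 ,\tag{3.13}
$$

and $F=0$ for $\hat\mu+|\zeta|\ge1$. Using Eq. (3.6) for the SM fermions, the total cascade branching ratio of either parent is

$$
{\rm BR}_{\rm casc}=\frac{Q}{Q+2F+\gamma_f/\lambda^2},\qquad Q\equiv c^2p^2(1-r_h)_++q^2(1-r_a)_+ .\tag{3.14}
$$

## 4 Covering the NMSSM Parameter Space

### 4.1 Minimal Branching Ratios

At fixed $\tan\beta$, the region $\mathcal R$ projects into two rectangles in the $(x,\rho)$ plane, one for each sign of $\kappa$:

$$
0\le\pm x\le x_0\equiv s/4,\qquad0.8\le\rho\le1.2 .\tag{4.1}
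$$

In Appendix B we bound each ingredient of Eq. (3.10) by its values at the corners. Tab. 1 lists the results.

| $\tan\beta$ | $\kappa$ | $R\le$ | $\tan^2\theta\le$ | $w\le$ | $K\ge$ | $X\le$ | ${\rm BR}(A\to Z\phi)\ge$ |
|---|---|---|---|---|---|---|---|
| 2 | $\le0$ | 0.180 | 0.371 | 1.004 | 0.643 | 18.91 | **1.2%** |
| 3 | $\le0$ | 0.119 | 0.202 | 0.806 | 0.711 | 11.96 | **3.6%** |
| 4 | $\le0$ | 0.087 | 0.148 | 0.691 | 0.747 | 9.33 | **5.8%** |
| 5 | $\le0$ | 0.074 | 0.125 | 0.631 | 0.761 | 8.09 | **7.4%** |
| 2 | $\ge0$ | 0.300 | 0.067 | 0.983 | 0.477 | 11.35 | 1.4% |
| 3 | $\ge0$ | 0.174 | 0.067 | 0.785 | 0.635 | 7.79 | 4.9% |
| 4 | $\ge0$ | 0.117 | 0.067 | 0.670 | 0.704 | 6.49 | 7.7% |
| 5 | $\ge0$ | 0.088 | 0.067 | 0.610 | 0.740 | 5.93 | 9.6% |

*Table 1: Bounds valid at every point of $\mathcal R$, with no expansion in $v/M_A$. Each bound in the last column also holds for larger $\tan\beta\le5$.*

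For heavy doublets the bounds are stronger. By Eq. (3.11), the choice $r_a\to0$ maximizes both $r_h$ and the competing width into $h_{125}a$. Hence

$$
{\rm BR}(A\to Zh)\ge\left[1+\frac{q^2+2+\gamma_f/\lambda^2}{c^2p^2(1-\zeta^2)}\right]^{-1}.\tag{4.2}
$$

Appendix B shows that the right-hand side is smallest at $\lambda=0.6$, $x=-x_0$, $\rho=0.8$. It also shows that

$$
Q\ge0.78\,c^2+\frac{(0.8-s)^2(0.8-x_0-12x_0^2)}{(0.8-x_0)^2}.\tag{4.3}
$$

Inserting this in Eq. (3.14), with $F\le1$ and $\lambda\ge0.6$, bounds the sum of the cascades. Tab. 2 shows both results.

| $\tan\beta$ | ${\rm BR}(A\to Zh)\ge$ | attained | ${\rm BR}_{\rm casc}\ge$ | attained |
|---|---|---|---|---|
| 2 | 2.1% | 2.4% | 4.3% | 6.3% |
| 3 | 6.1% | 6.7% | 12.0% | 18.6% |
| 4 | 9.4% | 10.1% | 18.8% | 25.8% |
| 5 | 11.7% | 12.4% | 23.6% | 29.6% |

*Table 2: Bounds in $\mathcal R$ at leading order in $v/M_A$. The attained values follow from Eqs. (3.12)–(3.14) for $\lambda=0.6$, $\rho=0.8$ and $r_a\to0$, with $\kappa=-\lambda/2$ in the third column and $\kappa=+\lambda/2$ in the fifth.*

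The attained values show that no bound valid on all of $\mathcal R$ can exceed the bold entries of Tab. 1 by more than a factor of two.

### 4.2 Blind Spots

For heavy doublets we can also determine, for arbitrary $\kappa$, when the cascades vanish. Let $0<\rho<3$ and $\tan\beta\ne1$, so that $cp\neq0$. Then $Q=0$ requires $r_h>1$, together with either $r_a>1$ or $q=0$.

The second option is impossible, since $q=0$ gives $r_h\le\zeta^2=\rho/3<1$. By Eq. (3.11), the first option requires $\zeta^2>4/3$. Conversely, if $\zeta^2>4/3$, one can choose $A_\kappa$ such that $r_h=r_a=3\zeta^2/4>1$.

The cascades can thus be switched off if and only if $3x^2+x>\rho$. For $\rho=1$ this reads

$$
\frac{\kappa}{\lambda}\sin2\beta>\frac{\sqrt{13}-1}{3}\approx0.87\qquad\text{or}\qquad\frac{\kappa}{\lambda}\sin2\beta<-\frac{\sqrt{13}+1}{3}\approx-1.54 .\tag{4.4}
$$

At these blind spots the singlino is heavier than the doublets, so $F=0$. The states $H$ and $A$ then decay as in an aligned type-II two-Higgs-doublet model, and conventional searches apply with undiluted rates. Any other blind spot has $\tan\beta=1$. There, $Q=0$ implies ${\rm BR}(H,A\to t\bar t)>85\%$ for $\lambda\le0.7$ and $m_t=173$ GeV. This makes precise the complementarity of cascade and conventional searches seen numerically in Ref. [4].

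### 4.3 Targets for the LHC

We use the narrow width approximation and keep only the top loop in gluon fusion. Then $\sigma(gg\to A)=\sigma_A(m_A)\cos^2\theta/t^2$, where [7]

$$
\sigma_A=\frac{\sigma_{ggh}}{|b^2+1/f|^2},\qquad f=-\frac14\left[\ln\frac{1+b}{1-b}-i\pi\right]^2,\qquad b^2=1-\frac{4m_t^2}{m_A^2}.\tag{4.5}
$$

Here $\sigma_{ggh}$ is the cross section of a scalar with SM couplings. At 13 TeV, $\sigma_{ggh}\approx1.35$, $0.449$ and $0.123$ pb for masses of 650, 800 and 1000 GeV [15]. This gives $\sigma_A\approx2.05$, $0.617$ and $0.158$ pb. Tab. 3 lists the resulting minimal cross sections.

| $\tan\beta$ | $\sigma(gg\to A\to Z\phi)$ [fb] | all four cascades [fb] |
|---|---|---|
| 2 | 4.5 / 1.3 / 0.34 | 36 / 11 / 3.0 |
| 3 | 6.9 / 2.0 / 0.53 | 45 / 14 / 3.7 |
| 4 | 6.5 / 1.9 / 0.50 | 40 / 12 / 3.3 |
| 5 | 5.4 / 1.6 / 0.41 | 32 / 10 / 2.6 |

*Table 3: Minimal cross sections in $\mathcal R$ for $m_A=650\,/\,800\,/\,1000$ GeV. The middle column follows from Tab. 1. The last column is $(\sigma_A+\sigma_{ggh}){\rm BR}_{\rm casc}/t^2$ from Tab. 2, and holds only up to finite-mass corrections.*

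To use these numbers, divide the decays of $\phi$ into exhaustive classes, each with an upper limit on its cross section. If the limits add up to less than the minimal cross section for all allowed daughter masses, then every point of $\mathcal R$ with that $m_A$ and $\tan\beta$ is excluded. The classes must include $h\to aa$ and $h\to Za$, in addition to decays into SM particles and neutralinos.

Two comparisons indicate how demanding these targets are.

- The ATLAS limits on $A\to Z(h\to b\bar b)$ with 139 fb$^{-1}$ range from 6.2 to 380 fb, depending on the masses [16]. Statistical scaling to 3000 fb$^{-1}$ gives 1.3 to 82 fb. The single-channel target at 650 GeV lies inside this range, while the one at 1 TeV lies below it.
- For $gg\to H\to h_{125}h\to4b$ at $m_H=1$ TeV, the benchmarks of Ref. [8] reach 2.2 fb. Tab. 2 gives at least about $0.33\ {\rm fb}\times{\rm BR}(h\to b\bar b)$. Where $h\to b\bar b$ dominates, the smallest rate in $\mathcal R$ is thus within an order of magnitude of these optimized benchmarks.

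Neither comparison replaces a detector-level study.

## 5 Conclusions

We have shown that Higgs cascade decays cannot be tuned away in the region (2.7) around the NMSSM alignment limit. An exact mass inequality keeps the singlet-like scalar light, and approximate alignment forces it to mix with the heavy doublet. The competing widths are bounded by basis-independent sums of couplings.

The process $gg\to A\to Z\phi$ therefore has a minimal rate that depends only on $m_A$ and $\tan\beta$. Unlike a target defined by a fraction of scanned points, this one needs no prior and leaves no point of the region uncovered. Binos and winos of any real mass lower the bounds of Tab. 1 by less than a factor of two. For heavy doublets and larger $|\kappa|$, the cascades vanish only at blind spots where decays into SM fermions dominate.

Two tasks remain. Our bounds include radiative corrections only through $\Delta$, and Appendix C suggests that the others have a modest effect, but we have not bounded them. Turning the targets into exclusions will also require searches that cover all decays of the daughter scalar.

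## A Trilinear couplings in the Higgs basis

Let $h_u$, $h_d$ and $h_s$ be the real parts of $H_u^0$, $H_d^0$ and $S$. Expanding Eq. (2.1) to second order in $A^{\rm NSM}$ and $A^{\rm S}$ gives the field-dependent mass matrix

$$
\begin{aligned}
\mathcal M^2_{P,11}={}&m_{H_u}^2c_\beta^2+m_{H_d}^2s_\beta^2+\lambda^2h_s^2+\lambda s\,h_s(A_\lambda+\kappa h_s)+\lambda^2(s_\beta^2h_u^2+c_\beta^2h_d^2)\\
&+\frac{m_Z^2c}{2v^2}(h_u^2-h_d^2)+\frac{\Delta c_\beta^2}{2v^2}h_u^2,\\
\mathcal M^2_{P,12}={}&\lambda(s_\beta h_u+c_\beta h_d)(A_\lambda-2\kappa h_s),\\
\mathcal M^2_{P,22}={}&m_S^2+\lambda^2(h_u^2+h_d^2)+2\lambda\kappa h_uh_d+2\kappa^2h_s^2-2\kappa A_\kappa h_s .
\end{aligned}
$$

The couplings $\sqrt2v\,g$ follow by applying $v(s_\beta\partial_u+c_\beta\partial_d)$, $v(c_\beta\partial_u-s_\beta\partial_d)$ and $v\partial_s$ at the vacuum. Eliminating $\Delta$ and $A_\kappa$, we find

$$
\begin{aligned}
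\mathbf G&=(LM_Aq,\ 0,\ -2\kappa\lambda v^2),\\
D_{\rm SM}&=2\kappa\lambda v^2s+m_Z^2-\delta,\\
D_{\rm NSM}&=2\kappa\lambda v^2c-(L^2-m_Z^2)s-\delta/t,\\
D_{\rm S}&=\frac L\mu\left(\mathcal M^2_{S,33}+\mathcal M^2_{P,22}-2J\right),\qquad J\equiv(1+\rho)\mu^2+\rho L^2 .
\end{aligned}\tag{A.1}
$$

In $\mathcal R$ we have $2|\kappa|\lambda v^2\le L^2$, $m_Z^2\le0.77L^2$ and $1/t\le s\le0.8$. Thus $|D_{\rm SM}|\le2.4L^2$ and $|D_{\rm NSM}|\le(|c|+s)L^2\le\sqrt2L^2$, so that $D_{\rm SM}^2+D_{\rm NSM}^2\le8L^4$.

By Eq. (2.8),

$$
0\le\mathcal M^2_{S,33}+\mathcal M^2_{P,22}\le3\mu^2+4L^2(\rho+0.2)\le4J .
$$

The last step needs $0.8L^2\le(1+4\rho)\mu^2$. This holds because $L<122$ GeV and $\mu=M_As/(2\sqrt y)>97$ GeV. Therefore $|D_{\rm S}|\le2LJ/\mu=2LM_A\,pw$. Inserting these bounds in Eq. (3.8) gives Eq. (3.9).

## B Extremal values

Throughout $\mathcal R$, we have $x_0\le0.2$, $\ell\le0.203$, $z^2\le0.0231$ and $\lambda^2\ge0.36$. We insert these extreme values of $\ell$, $z$ and $\lambda$ independently, which can only weaken the bounds.

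**Corner values.** The functions

$$
R=\frac{4x^2(1-\ell^2)+\ell^2\rho^2}{\rho-x},\qquad p^2=\frac{\rho^2}{\rho-x},
$$

and $w$ are convex in $(x,\rho)$. Each is therefore largest at a corner of the rectangles (4.1). The functions $1/p^2$ and $q/p=1-4x/\rho\ge0$ are monotonic in each variable on each rectangle. This gives the following maxima.

| | $1/p^2$ | $q/p$ | $p^2$ |
|---|---|---|---|
| $\kappa\le0$ | $(0.8+x_0)/0.64$ | $1+5x_0$ | $1.2$ |
| $\kappa\ge0$ | $1.25$ | $1$ | $1.44/(1.2-x_0)$ |

We evaluate $K$ with the largest $p^2$ and with $\bar r=R_{\max}/0.9$. This value exceeds $m_{h_{125}}^2/M_A^2$ and satisfies $\sqrt{\bar r}+z<1$.

**CP-odd mixing.** For $x\le0$, $q$ increases with $|x|$ and with $\rho$, so $q\le(1.2+s)/\sqrt{1.2+x_0}$. The function $N$ decreases with $|x|$ and is concave in $\rho$. Its minimum is thus at one of the two corners with $x=-x_0$, and is at least $0.355$.

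For $x\ge0$, put $n=\rho-4x\ge0$, so that $y=n+3x\le1.2$. Then

$$
yN\ge(1-4.8\ell^2)\,n+3x\,(1-4.8\ell^2-4x).
$$

Both brackets are positive. Hence $N>0$ and $|\tan2\theta|\le2\sqrt{1.2}\,\ell/(1-4.8\ell^2)$. Together with Eq. (2.11), these estimates give the values of $\tan^2\theta$ in Tab. 1.

**Closed channels.** From $m_A^2=M_A^2+LM_A|q\tan\theta|$, with $|q|\le1.70$ and $|\tan\theta|\le0.61$, we get $m_A-M_A<64$ GeV. Moreover, $m_H^2\ge M_A^2-m_Z^2$ and $m_{H^\pm}^2=M_A^2+m_W^2-L^2$, so both masses exceed $M_A-8$ GeV. Each splitting is therefore below 72 GeV, which closes $A\to ZH$ and $A\to W^\pm H^\mp$.

**Dependence on $\tan\beta$.** As $\tan\beta$ grows from 2 to 5, the rectangles shrink and $\gamma_f$ decreases. The product $c^2K$ increases with $c^2$. At fixed $(x,\rho)$, $w$ decreases, because $s^2>0.147>4\ell^2y\rho/(1+\rho)$. The bound on the branching ratio is thus increasing in $\tan\beta$.

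**Heavy doublets.** Replacing $x$ by $-|x|$ does not decrease $q^2$. Nor does it increase $p^2(1-\zeta^2)=\rho^2(y-4x^2)/y^2$, since $y>8x^2$. For $x\le0$, the quantities $q/p$, $1/p^2$ and $\zeta^2$ are all largest at $(x,\rho)=(-x_0,0.8)$. This locates the minimum of Eq. (4.2).

To prove Eq. (4.3), note that $3\zeta^2\le0.8$ in $\mathcal R$. Eq. (3.11) gives

$$
Q\ge c^2p^2(1-\zeta^2)+q^2(1-3\zeta^2).
$$

Both terms increase with $\rho$, so we set $\rho=0.8$.

For $x\ge0$, the concave function $0.64(0.8-x-4x^2)-0.78(0.8-x)^2$ is positive at $x=0$ and at $x=0.2$. Hence $p^2(1-\zeta^2)\ge0.78$. The second term decreases with $x$, and its value at $x_0$ is the last term of Eq. (4.3).

For $x=-u\le0$, we have $p^2(1-\zeta^2)\ge0.53$ and

$$
q^2(1-3\zeta^2)=\left(\frac{0.8+4u}{0.8+u}\right)^2(0.8+u-12u^2)\ge(1+6u)(0.8-1.4u)\ge0.8 .
$$

Thus $Q\ge0.8+0.53c^2$. This exceeds the right-hand side of Eq. (4.3), whose last term is below $0.3$.

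## C Benchmark points

Two benchmark points of Ref. [4], BP1 and BP3, have $|\kappa|\le\lambda/2$. Their parameters give $\rho=0.993$ and $\rho=1.008$, respectively. Below we evaluate Eqs. (3.6), (3.12) and (3.13) with the published parameters and singlet masses. The loop-corrected `NMSSMTools` results quoted in Ref. [4] are in parentheses.

| | $\tan\beta$ | $M_A$ [GeV] | ${\rm BR}(A\to Zh)$ | ${\rm BR}(A\to h_{125}a)$ | ${\rm BR}(A\to t\bar t)$ |
|---|---|---|---|---|---|
| BP1 | 2.73 | 639 | 7.5% (8.4%) | 31.9% (30.4%) | 35.5% (35.0%) |
| BP3 | 2.09 | 686 | 5.0% (5.6%) | 23.7% (21.2%) | 49.3% (47.8%) |

The relative differences are at most about 12%, and both points respect Tab. 1. Their loop-corrected masses satisfy Eq. (2.9). They exceed the sharper bound (2.10) by $0.014\,M_A^2$ and $0.002\,M_A^2$, which indicates the size of the corrections to the singlet masses that we have neglected.
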